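# Strong Feller diffusions with measure-valued and distributional drifts under the dimension-free condition δ < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strong Feller diffusion with generator $\Delta+\sigma\cdot\nabla$ for every weakly form-bounded measure $\sigma$ with weak form-bound $\delta<1$. Earlier results required $\delta=O(d^{-3/2})$, even for function-valued drifts. Our theorem holds more generally for time-dependent distributions acting as multipliers of norm less than one from $\mathbb H^{1/2}$ to $\mathbb H^{-1/2}$. We prove stability under approximation, a Hölder estimate in total variation, and weak existence and conditional uniqueness from every starting point. The constant $1$ is the best dimension-free constant for the theorem as stated.

## 1. Introduction

### 1.1. Known results

A vector measure $\sigma$ on $\mathbb R^d$ is *weakly form-bounded* with bound $\delta$ if, for some $\lambda>0$,
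$$\int f^2\,d|\sigma|\le\delta\,\|(\lambda-\Delta)^{1/4}f\|_{L^2}^2,\qquad f\in C_c^\infty. \tag{1.1}$$
For functions this class is due to Semenov [Se]. It contains $L^{d,\infty}$ and the Kato class measures of Bass and Chen [BC]. The best earlier results that I know of are the following; the first four assume $d\ge3$.

* Kinzebulatov [K1] constructed a Feller semigroup for measures satisfying (1.1) and an approximation hypothesis, provided $m_d\delta<(2d-5)/(d-2)^2$. Here $m_d$ compares the kernels of $\nabla(\lambda-\Delta)^{-1}$ and $(\lambda-\Delta)^{-1/2}$. Their singularities on the diagonal give $m_d\ge\sqrt\pi\,\Gamma(\frac d2)/\Gamma(\frac{d-1}2)$.
* For function-valued drifts, $m_d\delta<4(d-2)/(d-1)^2$ suffices [K2], and the process solves the stochastic equation [KS1]. Both thresholds for $\delta$ are at most $2/\pi$ and are $O(d^{-3/2})$.
* Time-dependent drifts with small parabolic Morrey norm of exponent $q>1$ are treated in [K3]. The parabolic version of (1.1) is left there for future work.
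* A dimension-free condition is known in the smaller class of form-bounded fields, $\|bf\|_{L^2}^2\le\delta_0\|\nabla f\|_{L^2}^2+c\|f\|_{L^2}^2$. It is $\delta_0<4$ [KS2], and a divergence-free $\mathrm{BMO}^{-1}$ field may be added [KV]. Kinzebulatov and Vafadar [KV, §1.1] point out that passing to (1.1) has so far meant losing both the dimension-free condition and the distributional part.
* Distributional drifts without structural assumptions are treated in [FIR, ZZ]. In particular, [ZZ] covers $H^{-1/2,p}$ for $p>2d$. For rougher, divergence-free drifts see [CHZ].

### 1.2. The main theorem

Let $d\ge2$. Write $z=(t,x)\in\mathbb R^{1+d}$, with dual variable $\zeta=(\tau,\xi)$. Put
$$\omega_\lambda(\zeta)=\big|\lambda+|\xi|^2+i\tau\big|^{1/2},\qquad \|f\|_{a,\lambda}=\|\omega_\lambda^a\hat f\|_{L^2},$$
using the unitary Fourier transform. Let $\mathbb H^a$ be the corresponding parabolic Sobolev space.

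For a real, scalar or vector distribution $b$ on $\mathbb R^{1+d}$, let $[b]_\lambda$ be the best constant in
$$|\langle b,Fg\rangle|\le[b]_\lambda\|F\|_{1/2,\lambda}\|g\|_{1/2,\lambda},\qquad F,g\in C_c^\infty. \tag{1.2}$$
Here $g$ is scalar and $F$ has as many components as $b$. We omit $\lambda$ when it equals $1$.

Let $\mathcal M(\delta,\lambda)$ be the set of $\mathbb R^d$-valued $b$ with $[b]_\lambda\le\delta$. The sign of the drift is immaterial for this class. We say that $b_n\to b$ *locally* if $\|\phi(b_n-b)\|_{-1/2}\to0$ for every $\phi\in C_c^\infty$. A *smooth approximation* of $b$ is a sequence in $\mathcal M(\delta,\lambda)\cap C_b^\infty$ that converges locally to $b$. Mollification always provides one (§2).

We abbreviate $\int_s^th(t',X_{t'})\,dt'$ to $\int_s^th(X)$. Fix a smooth approximation $(b_n)$. A law $\mathbf Q$ on $C([s,\infty);\mathbb R^d)$ with $X_s=x$ is a *regular martingale solution* if it satisfies the following two conditions.

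**(M)** For every $\phi\in C_c^\infty(\mathbb R^{1+d})$, the variables $\phi(t,X_t)-\int_s^t(\partial_t\phi+\Delta\phi+b_n\cdot\nabla\phi)(X)$ converge in $L^1(\mathbf Q)$ for each $t$, and the limit is a martingale.

**(K)** For every $t_0\ge s$ and $\theta\in C_c^\infty((t_0,\infty))$ there is $C$ such that
$$\mathbf E\Big|\mathbf E\Big[\int_{t_0}^\infty(\theta h)(X)\,\Big|\,\mathcal F_{t_0}\Big]\Big|\le C\|h\|_{-1/2},\qquad h\in C_c^\infty(\mathbb R^{1+d}).$$

Defining the drift term by approximation follows [BC], and the use of a Krylov-type condition such as (K) follows [ZZ]. We write $C_\infty$ for the continuous functions on $\mathbb R^d$ vanishing at infinity.

**Theorem.** *Let $d\ge2$, $\delta<1$ and $\lambda>0$. To every $b\in\mathcal M(\delta,\lambda)$ one can assign a strong Markov family of probability laws $\mathbf P^b_{s,x}$ on $C([s,\infty);\mathbb R^d)$, with transition operators $P^b_{s,t}$. For $b\in C_b^\infty$ it is the usual diffusion with generator $\Delta+b\cdot\nabla$. The following hold, with $\gamma\in(0,1)$ and $C$ depending only on $d$ and $\delta$.*

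**(i)** *$P^b_{s,t}$ is a strongly continuous evolution family on $C_\infty$. If $b_n\in\mathcal M(\delta,\lambda)$ and $b_n\to b$ locally, then $P^{b_n}_{s,t}\to P^b_{s,t}$ strongly on $C_\infty$, locally uniformly in $s\le t$, and $\mathbf P^{b_n}_{s,x}\to\mathbf P^b_{s,x}$ weakly.*

**(ii)** *For bounded Borel $f$ and $0<t-s\le1/\lambda$,*
$$|P^b_{s,t}f(x)-P^b_{s,t}f(x')|\le4\Big(\frac{|x-x'|}{\sqrt{t-s}}\Big)^\gamma\sup|f|.$$

**(iii)** *For every $(s,x)$ there is, under $\mathbf P^b_{s,x}$, a Brownian motion $W$ in the completed canonical filtration such that, for every smooth approximation $(b_n)$,*
$$X_t=x+A_t+\sqrt2\,(W_t-W_s),\qquad A_t=L^1\text{-}\lim_n\int_s^tb_n(X).$$
*If $b\in L^1_{\rm loc}$ and $[\,|b|\,]_\lambda<\infty$, then $\int_s^t|b|(X)<\infty$ and $A_t=\int_s^tb(X)$ almost surely.*

**(iv)** *$\mathbf P^b_{s,x}$ is the unique regular martingale solution starting from $(s,x)$.*

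**(v)** *If $b$ does not depend on time, then $P_t=P^b_{0,t}$ is a Feller semigroup. For $p\ge\frac{2d}{d+1}$ and $0<t\le1/\lambda$,*
$$\sup|P_tf|+t^{\gamma/2}|P_tf|_{C^\gamma}\le Ct^{-d/(2p)}\|f\|_{L^p},$$
*where $|\cdot|_{C^\gamma}$ is the Hölder seminorm. For $d\ge3$, the resolvent therefore maps $L^p$ into a Hölder space for every $p>d/2$.*

### 1.3. Consequences and scope

The following statements are proved in §7. Put $h_d=2\,\Gamma(\frac{d+1}4)^2/\Gamma(\frac{d-1}4)^2$.

**Corollary 1.** *The theorem applies to:*

* *every measure satisfying (1.1) with $\delta<1$, and every measurable family $\sigma(t)$ satisfying (1.1) with fixed $\delta<1$ and $\lambda$;*
* *every field with sufficiently small parabolic Morrey norm of exponent $q>1$;*
* *every $b\in H^{-1/2,2d}(\mathbb R^d;\mathbb R^d)$, of any size.*

The first item replaces the thresholds of [K1, K2, KS1] by $1$ and removes the approximation hypothesis of [K1]. The last item is the scaling-critical endpoint of the range $p>2d$ of [ZZ].

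**Corollary 2.** *Let $K$ be a vector distribution on $\mathbb R^d$ such that*
$$|\langle K,Fg\rangle|\le\delta\,\|(\lambda-\Delta)^{1/4}F\|_{L^2}\|(\lambda-\Delta)^{1/4}g\|_{L^2} \tag{1.3}$$
*with $\delta<1$. Then, for every $N$, the theorem applies to the particle system*
$$dX^i=\frac1N\sum_{j\ne i}K(X^i-X^j)\,dt+\sqrt2\,dW^i,\qquad 1\le i\le N.$$
*In the plane this includes every kernel with $|K(x)|\le c/|x|$ and $c<h_2\approx0.228$.*

For such planar kernels, the general theory used in [KV] needs $c\to0$ as $N\to\infty$. For the exact Keller–Segel kernel, much more is known from its special structure; see [FJ].

**Proposition 3.** *For every $\delta>1$, assertions (i) and (v) cannot both hold on $\mathcal M(\delta,\lambda)$ when $d$ is large.*

I do not claim that the Feller property alone fails for $\delta>1$. The theorem does not cover the whole range $\delta_0<4$ of [KS2, KV]. The exponent $\gamma$ is not explicit, so the explicit regularity exponents of [K1, K2] for small $\delta$ are not superseded.

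### 1.4. Method

The earlier proofs for the class (1.1) use gradient estimates in $L^p$ with $p>d-1$, which forces $\delta\to0$ as $d\to\infty$. We use only the $L^2$ estimate in the shifted Sobolev scale, which comes from [Se] and, in parabolic form, from [K3].

As in Nash's work [N], we derive Hölder continuity from a moment bound and an overlap bound. The new step is the overlap bound. We find a scale $r$, bounded below uniformly in $b$, at which the drift is negligible outside a set of measure much smaller than $r$. A random straight chain of about $1/r$ parabolic cylinders misses this set. Along such a chain the process can be steered like Brownian motion.

## 2. Preliminaries

Put $D=d+2$ and $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$, with $Q_r=Q_r(0)$. These are the balls of the parabolic metric. Fix an even $\chi\in C_c^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$. Set $\chi_R(t,x)=\chi(t/R^2,x/R)$. Fix also $\psi\in C_c^\infty(\mathbb R^d)$ whose translates $\psi_k=\psi(\cdot-k)$, $k\in\mathbb Z^d$, satisfy $\sum_k\psi_k^2=1$.

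**Scaling.** Let $f^{z,r}(t',x')=f(t+r^2t',x+rx')$ and $f_{z,r}=rf^{z,r}$. Parabolic rescaling about $z$ turns the diffusion with drift $b$ into the diffusion with drift $b_{z,r}$. A change of variables gives
$$\|f^{z,r}\|_{a,r^2\lambda}=r^{a-D/2}\|f\|_{a,\lambda},\qquad [f_{z,r}]_{r^2\lambda}=[f]_\lambda.$$
We therefore take $\lambda=1$ in §§2–6. Since $[f]_\lambda$ is nonincreasing in $\lambda$, for $r\le1$ we have
$$[f_{z,r}]\le[f],\qquad\|f_{z,r}\|_{-1/2}\le r^{(1-D)/2}\|f\|_{-1/2}. \tag{2.1}$$

**Multipliers.** We use three facts.

1. Multiplication by $\phi\in C_b^\infty$ is bounded on each $\mathbb H^a$, by the Leibniz rule, interpolation and duality. Hence $[\phi h]\le C_\phi[h]$.
2. Multiplication by $1_I(t)$ is bounded on $\mathbb H^{\pm1/2}$, uniformly over intervals $I$. Indeed, $\mathbb H^{1/2}=L^2_tH^{1/2}_x\cap L^2_xH^{1/4}_t$, and the indicator of a half-line is a multiplier of $H^{1/4}(\mathbb R)$ [St]. By averaging, the same bound holds for mollifications of $1_I$.
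3. By (1.2), the maps $g\mapsto hg$ and $F\mapsto h\cdot F$ have norm $[h]$ from $\mathbb H^{1/2}$ to $\mathbb H^{-1/2}$. By translation invariance, $[h*\varphi]\le\|\varphi\|_{L^1}[h]$.

In particular, $b\in\mathcal M(\delta,1)$ is uniformly locally in $\mathbb H^{-1/2}$. Its convolutions $b*\varphi_n$ with standard compactly supported mollifiers thus form a smooth approximation.

**The basic estimate.** Write
$$\mathcal L=\partial_t+\Delta+b\cdot\nabla,\qquad\mathcal L^*v=-\partial_tv+\Delta v-\operatorname{div}(bv).$$
The symbols of $\mu\pm\partial_t-\Delta$ have modulus $\omega_\mu^2$, and $|\xi|\le\omega_\mu$. So for $b\in\mathcal M(\delta,1)$ and $\mu\ge1$,
$$(1-\delta)\|v\|_{1/2,\mu}\le\|(\mu-\mathcal L^*)v\|_{-3/2,\mu}. \tag{2.2}$$
Likewise, a Neumann series shows that $1-\mathcal L:\mathbb H^{3/2}\to\mathbb H^{-1/2}$ is invertible, with
$$\|(1-\mathcal L)^{-1}h\|_{3/2}\le(1-\delta)^{-1}\|h\|_{-1/2}. \tag{2.3}$$

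Call $b$ *admissible* if $b\in\mathcal M(\delta,1)\cap C_b^\infty$. For admissible $b$ and $h\in C_c^\infty(\mathbb R^{1+d})$, put $Uh(s,x)=\mathbf E_{s,x}\int_s^\infty h(X)$. Then
$$Uh=e^{-t}(1-\mathcal L)^{-1}(e^th). \tag{2.4}$$
To see this, let $u=(1-\mathcal L)^{-1}(e^th)$. Bootstrapping puts $u$ in every $\mathbb H^a$, hence in $C_b^\infty$. Since $\mathcal L(e^{-t}u)=-h$, Itô's formula gives (2.4).

In §§3–5 all drifts are admissible. Unless indicated otherwise, constants depend only on $d$ and $\delta$.

## 3. Densities and displacement

**Lemma 4.** *If $\rho$ is smooth and $\mathcal L^*\rho=0$ near $\overline{Q_8}$, then $\|\chi\rho\|_{1/2}\le C\|\rho\|_{L^1(Q_8)}$.*

*Proof.* With $v=\chi_2\rho$, we have
$$(\mu-\mathcal L^*)(\chi\rho)=(\mu\chi+\partial_t\chi+\Delta\chi)v-2\operatorname{div}(v\nabla\chi)+b\cdot(v\nabla\chi).$$
Since $\|\cdot\|_{-3/2,\mu}\le\mu^{-1/2}\|\cdot\|_{-1/2}$, estimate (2.2) gives
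$$\|\chi\rho\|_{1/2}\le C\mu\|v\|_{-1/2}+C\mu^{-1/2}\|v\|_{1/2}.$$
Splitting frequencies at $\omega=1/\eta$ gives $\|v\|_{-1/2}\le\eta\|v\|_{1/2}+C_\eta\|v\|_{L^1}$. Choose first $\mu$ large and then $\eta$ small. For any $\varepsilon>0$ we obtain
$$\|\chi\rho\|_{1/2}\le\varepsilon\|\chi_2\rho\|_{1/2}+C_\varepsilon\|\rho\|_{L^1(Q_4)}. \tag{3.1}$$

We absorb the first term by scaling, as in [Si]. Let $\Theta(z,r)=\|\chi\rho^{z,r}\|_{1/2}$. A fixed partition of unity gives
$$\|\chi_2\rho^{z,r}\|_{1/2}\le C\sup_{z'\in Q_{4r}(z)}\Theta(z',r/2).$$
By (2.1), estimate (3.1) applies to $\rho^{z,r}$ whenever $r\le1$ and $Q_{8r}(z)\subset Q_8$. For a suitable $\varepsilon$ it yields
$$\Theta(z,r)\le2^{-D-1}\sup_{z'\in Q_{4r}(z)}\Theta(z',r/2)+Cr^{-D}\|\rho\|_{L^1(Q_8)}.$$
The pairs $(z',r/2)$ again satisfy the inclusion. Because $\rho$ is smooth, $\Theta$ is bounded over all such pairs. Iterating from $(0,1)$ gives $\Theta(0,1)\le C\sum_{j\ge0}2^{-j}\|\rho\|_{L^1(Q_8)}$. ∎

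Let $\rho(t,y)$ be the density of $X_t$ under $\mathbf P_{s,x}$. It is smooth for $t>s$ and solves $\mathcal L^*\rho=0$. Let $\theta\in C_c^\infty((s,\infty))$. Cover the support of $\theta\psi_0$ by finitely many small cylinders, translate this cover by $k$, and apply the rescaled Lemma 4. The enlarged cylinders have bounded overlap and $\int\rho(t,y)\,dy=1$. Hence
$$\|\theta\rho\|_{1/2}\le C\sum_k\|\theta\psi_k\rho\|_{1/2}\le C_\theta. \tag{3.2}$$
The constant depends only on $d$, $\delta$ and $\theta(s+\cdot)$.

**Lemma 5.** *For $0<t-s\le1$ and $R>0$,*
$$\mathbf E_{s,x}|X_t-x|\le C_1\sqrt{t-s},\qquad\mathbf P_{s,x}\Big(\sup_{[s,t]}|X-x|>R\sqrt{t-s}\Big)\le Ce^{-cR}. \tag{3.3}$$

*Proof.* By scaling, take $s=0$, $t=1$ and $x=0$. Let $h\in C_b^\infty$ be scalar, let $I=[\frac14,1]$, and choose $\theta=1$ on $I$. By (1.2) and (3.2),
$$\Big|\mathbf E\int_Ih(X)\Big|=\Big|\sum_k\int h\,(1_I\psi_k)(\theta\psi_k\rho)\Big|\le C[h].$$
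By (2.1), the corresponding bound on $[r^2/4,r^2]$ is $Cr[h]$. Summing over $r=2^{-j}$ gives $|\mathbf E\int_0^1h(X)|\le C[h]$.

Apply this to $h=b\cdot\nabla\phi$ with $\phi(y)=(1+|y|^2)^{1/2}$. Since $\nabla\phi\in C_b^\infty$, Itô's formula gives $\mathbf E\phi(X_1)\le C$. This proves the first bound, for all starting points and all time intervals of length at most $1$.

Let $T$ be the exit time from $B_{4C_1}$. The strong Markov property gives
$$4C_1\mathbf P(T\le1)\le\mathbf E|X_{T\wedge1}|\le\mathbf E|X_1|+\mathbf E|X_1-X_{T\wedge1}|\le2C_1.$$
In the same way, each further displacement by $4C_1$ before time $1$ has conditional probability at most $\frac12$. The second bound follows. ∎

By the Markov property, (3.3) extends to any bounded range of $t-s$, with constants depending on the range. By Kolmogorov's criterion, the laws $\mathbf P^b_{s,x}$ with $b$ admissible and $x$ in a bounded set are tight.

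## 4. A scale at which the drift is rarely large

For fixed $R\ge1$, measure the size of $f$ near $z$ at scale $r$ by
$$\beta_f(z,r)=\|\chi_Rf_{z,r}\|_{-1/2}.$$

**Lemma 6.** *Let $R,L\ge1$ and $\varepsilon,\eta,r_1\in(0,1)$. There is $r_0>0$, depending only on these numbers and $d$, with the following property. For each admissible $b$ there is $r\in[r_0,r_1]$ such that*
$$\big|\{z\in Q_L:\beta_b(z,r)>4\varepsilon\}\big|\le\eta r.$$

The treatment of high frequencies below is suggested by a theorem of Maz'ya and Verbitsky [MV]: for a multiplier $b:H^{1/2}\to H^{-1/2}$, the density $|(1-\Delta)^{-1/4}b|^2$ satisfies a trace inequality. We prove directly what we need.

*Proof.* In this proof $C$ depends only on $d,R,L$. Put $f=\chi_{L+2R}b\in C_c^\infty$. Then $[f]+\|f\|_{-1/2}\le C$, and $\beta_b(z,r)=\beta_f(z,r)$ for $z\in Q_L$ and $r\le1$.

Fix a large integer $J$. Let $S_\alpha$ be the Fourier multiplier with symbol $\chi_\alpha(\zeta)$. It is convolution with a real kernel whose $L^1$ norm does not depend on $\alpha$. For $1\le\alpha\le\alpha'$, write
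$$f=f^{\rm lo}+f^{\rm mid}+f^{\rm hi}=S_\alpha f+(S_{\alpha'}-S_\alpha)f+(1-S_{\alpha'})f.$$

The weight $\omega=\omega_1$ satisfies $\omega\ge1$ and $|\nabla\omega|\le2$. So with $\ell=2|\zeta-\zeta'|$, in the Euclidean norm,
$$\frac{\omega(\zeta')}{\omega(\zeta)}\le1+\ell,\qquad\Big|\Big(\frac{\omega(\zeta')}{\omega(\zeta)}\Big)^{1/2}-1\Big|\le\frac{\ell}{\omega(\zeta)}\le\frac{\ell(1+\ell)}{\omega(\zeta')}. \tag{4.1}$$

*Low frequencies.* We have $\|f^{\rm lo}\|_{L^\infty}\le C_\alpha$, so $\beta_{f^{\rm lo}}(z,r)\le CC_\alpha r$. Choose $r_+=r_+(\alpha)\le r_1$ such that
$$\beta_{f^{\rm lo}}(z,r)\le\varepsilon\quad\text{for all }z\text{ and all }r\le r_+. \tag{4.2}$$
Put $r_-=r_-(\alpha)=e^{-J}r_+$.

*Middle frequencies.* For a Schwartz function $g$, Plancherel's theorem in $z$ and (4.1) give
$$\int\|\chi_R(\cdot-z)g\|_{-1/2}^2\,dz=\iint\frac{|\hat\chi_R(\zeta-\zeta')|^2|\hat g(\zeta')|^2}{\omega(\zeta)}\,d\zeta\,d\zeta'\le C\|g\|^2_{-1/2}.$$
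Apply this to $g=(f^{\rm mid})_{0,r}$. Rescaling $z$ contributes a factor $r^D$, so (2.1) gives
$$\int\beta_{f^{\rm mid}}(z,r)^2\,dz\le Cr\|f^{\rm mid}\|_{-1/2}^2,\qquad r\le1. \tag{4.3}$$

*High frequencies.* Let $\Lambda$ be the Fourier multiplier with symbol $\omega$. Put $\Phi=\Lambda^{-1/2}f^{\rm hi}$ and $\nu=|\Phi|^2$. These are Schwartz functions, and $\|\nu\|_{L^1}+[f^{\rm hi}]\le C$.

Up to a constant factor, the Fourier transform of $\Lambda^{-1/2}(gf^{\rm hi})-g\Phi$ is
$$\int\hat g(\zeta-\zeta')\Big(\Big(\frac{\omega(\zeta')}{\omega(\zeta)}\Big)^{1/2}-1\Big)\hat\Phi(\zeta')\,d\zeta'.$$
Since $\omega\ge\alpha'$ on the support of $\hat\Phi$, (4.1) and Young's inequality give
$$\|\Lambda^{-1/2}(gf^{\rm hi})-g\Phi\|_{L^2}\le\frac{C\,\mathsf n(g)}{\alpha'},\qquad\mathsf n(g):=\int(1+|\zeta|)^2|\hat g|\,d\zeta. \tag{4.4}$$
We use (4.4) twice.

First take $g=\chi_{Rr}(\cdot-z)$, and let $w_r=r^{-D}\chi_{Rr}^2$. The quantity $\mathsf n(g)$ does not depend on $z$ and is bounded for $r\in[r_-,r_+]$. If $\alpha'$ is large enough, independently of $b$, then (2.1) and (4.4) give
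$$\beta_{f^{\rm hi}}(z,r)\le r^{(1-D)/2}\|gf^{\rm hi}\|_{-1/2}\le\big(r\,(w_r*\nu)(z)\big)^{1/2}+\varepsilon \tag{4.5}$$
for all $z$ and all $r\in[r_-,r_+]$.

Next take $g=\int_{r_-}^{r_+}w_r*w_r*\nu\,dr$. Since $w_r$ is even,
$$\mathcal E:=\int_{r_-}^{r_+}\|w_r*\nu\|_{L^2}^2\,dr=\int g\nu.$$
We have $\hat g=q\hat\nu$, where
$$0\le q(\zeta)\le C\int_0^1|\hat w_1(r^2\tau,r\xi)|^2\,dr\le C\int_0^1\frac{dr}{\big(1+r(|\tau|^{1/2}+|\xi|)\big)^2}\le\frac C{\omega(\zeta)}.$$
Consequently
$$\|g\|_{1/2}^2=\int\omega q^2|\hat\nu|^2\le C\int q|\hat\nu|^2=C\mathcal E.$$
Also $|\hat\nu|\le C$, so $\mathsf n(g)$ is bounded in terms of $r_-$, independently of $b$. Enlarging $\alpha'$ if necessary, (4.4) gives
$$\mathcal E=\langle g\Phi,\Phi\rangle\le C\|gf^{\rm hi}\|_{-1/2}+1\le C\|g\|_{1/2}+1\le C\sqrt{\mathcal E}+1.$$
Thus $\mathcal E\le C$, with $C$ independent of $J$ and $\alpha$.

Since $\int_{r_-}^{r_+}dr/r=J$, some $r\in[r_-,r_+]$ satisfies $r\|w_r*\nu\|^2_{L^2}\le C/J$. For this $r$, (4.5) and Chebyshev's inequality give
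$$|\{\beta_{f^{\rm hi}}(\cdot,r)>2\varepsilon\}|\le|\{r\,w_r*\nu>\varepsilon^2\}|\le C\varepsilon^{-4}r/J. \tag{4.6}$$

*Choice of the frequency window.* For each $\alpha$ we have chosen $\alpha'=\alpha'(\alpha)\ge\alpha$, independently of $b$. Put $\alpha_1=1$ and $\alpha_{j+1}=2\alpha'(\alpha_j)$. The symbols $\chi_{\alpha'(\alpha_j)}-\chi_{\alpha_j}$ are bounded by $1$ and vanish outside the disjoint sets $Q_{\alpha_{j+1}}\setminus Q_{\alpha_j}$. So for some $j\le J$, the choice $\alpha=\alpha_j$ gives $\|f^{\rm mid}\|^2_{-1/2}\le C/J$.

For this $\alpha$ and the corresponding $r$, estimates (4.2), (4.3) and (4.6) yield
$$|\{\beta_f(\cdot,r)>4\varepsilon\}|\le C\varepsilon^{-4}r/J.$$
Take $J\ge C\varepsilon^{-4}/\eta$ and $r_0=\min_{j\le J}r_-(\alpha_j)$. ∎

## 5. The Hölder estimate

The *overlap* of two finite measures is
$$\operatorname{ov}(\pi,\pi')=(\pi\wedge\pi')(\mathbb R^d)=\inf_E\big(\pi(E)+\pi'(E^c)\big).$$
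It is monotone, jointly concave and positively homogeneous. It does not decrease when the same Markov kernel is applied to both measures.

**Lemma 7.** *There is an integer $R\ge2$ such that, whenever $b$ is admissible and $\|\chi_Rb\|_{-1/2}\le1/R$, we have for all $x,x',y\in\overline{B_1}$*
$$P_{0,1}(x,B_1(y))\ge\frac1R,\qquad\operatorname{ov}\big(P_{0,1}(x,\cdot),P_{0,1}(x',\cdot)\big)\ge\frac1R.$$

*Proof.* Otherwise there are counterexamples $b_n,x_n,x_n',y_n$ with $R=n$. Then $b_n\to0$ locally. Pass to a subsequence along which the three points converge, to $x,x',y$, and the laws started from $x_n$ and $x_n'$ converge weakly. Let $\rho_n,\rho_n'$ be their densities.

For $\phi\in C_c^\infty((0,\infty)\times\mathbb R^d)$, (3.2) gives
$$\Big|\int(\partial_t\phi+\Delta\phi)\rho_n\Big|=\Big|\int(b_n\cdot\nabla\phi)\rho_n\Big|\le C_\phi\|b_n\cdot\nabla\phi\|_{-1/2}\to0.$$
The limiting marginals thus form a weakly continuous probability solution of the heat equation starting from the point mass at $x$. They therefore have the Gaussian densities $\Gamma_t(\cdot-x)$. In particular,
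$$\liminf_nP^{b_n}_{0,1}(x_n,B_1(y_n))\ge\int_{B_{1/2}(y)}\Gamma_1(\cdot-x)>0.$$

Since $\mathbb H^{1/2}\subset H^{1/4}(\mathbb R^{1+d})$, (3.2) and Rellich's theorem show that $\rho_n$ and $\rho'_n$ converge in $L^2_{\rm loc}((0,\infty)\times\mathbb R^d)$. Overlap is nondecreasing in time. So the overlap at time $1$ is at least $2\int_{1/2}^1\int_{B_1}\rho_n\wedge\rho_n'$, which has a positive limit. Both asserted inequalities therefore hold for large $n$, a contradiction. ∎

**Proposition 8.** *There is $c_1\in(0,1)$ such that, for every admissible $b$ and all $x,x'\in\overline{B_1}$,*
$$\operatorname{ov}\big(P_{0,1}(x,\cdot),P_{0,1}(x',\cdot)\big)\ge c_1.$$

*Proof.* Let $\rho,\rho'$ be the two densities and let $I=[\frac14,\frac12]$. By (3.2), both are bounded in $L^2(I\times\mathbb R^d)$. Together with (3.3), this gives $L,M\ge1$, depending only on $d,\delta$, such that
$$4\int_I\int\rho\,1_{\{|y|\ge L\text{ or }\rho>M\}}\,dy\,dt\le\frac18, \tag{5.1}$$
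and likewise for $\rho'$.

Take $R$ from Lemma 7. Apply Lemma 6 with $4\varepsilon=1/R$, $r_1=1/(8L)$, and a small $\eta$ to be fixed below. We obtain $r\in[r_0,r_1]$ such that the bad set
$$\mathcal B=\{z\in Q_L:\beta_b(z,r)>1/R\}$$
has measure at most $\eta r$. Put $N=\lceil2L/r\rceil$. Then $N+1\le4L/r$ and $(N+1)r^2\le\frac12$.

*Most chains avoid $\mathcal B$.* For $(t,y,y_*)\in I\times B_L\times B_1$, define
$$z_j=(t_j,y_j)=\Big(t+jr^2,\ y+\frac jN(y_*-y)\Big)\in Q_L,\qquad0\le j\le N.$$
Note that $|y_{j+1}-y_j|\le r$. Let $E$ be the set of triples for which some $z_j$ lies in $\mathcal B$.

For $j\le N/2$, fix $y_*$ and change variables from $(t,y)$ to $z_j$. For $j>N/2$, fix $y$ and change variables from $(t,y_*)$ to $z_j$. In both cases the Jacobian is at least $2^{-d}$. Hence
$$|E|\le(N+1)2^d|B_L|\,|\mathcal B|\le2^{d+2}L|B_L|\,\eta.$$
Fix $\eta=\eta(d,\delta)$ so small that this bound implies $4M|E|/|B_1|\le\frac18$.

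Let $S(t,y_*)=\{y\in B_L:(t,y,y_*)\notin E\}$. By (5.1), the average of $P_{0,t}(x,S(t,y_*)^c)$ over $I\times B_1$ is at most $\frac18+\frac18$. The same holds for $x'$. We can therefore fix one pair $(t,y_*)$ such that $S=S(t,y_*)$ satisfies
$$P_{0,t}(x,S)\ge\tfrac12,\qquad P_{0,t}(x',S)\ge\tfrac12.$$

*Steering along a chain.* If $y\in S$, then Lemma 7 applies to every $b_{z_j,r}$. From any point of $B_r(y_j)$ at time $t_j$, the process lies in $B_r(y_{j+1})$ at time $t_{j+1}$ with probability at least $1/R$. By the Markov property, both $P_{0,t_N}(x,\cdot)$ and $P_{0,t_N}(x',\cdot)$ give mass at least $\frac12R^{-N}$ to $B_r(y_*)$.

Since $S$ is nonempty, $(t_N,y_*)\notin\mathcal B$. By the second inequality of Lemma 7 and concavity, the overlap at time $t_N+r^2\le1$ is at least $\frac12R^{-N-1}$. We may take $c_1=\frac12R^{-4L/r_0}$. ∎

**Proposition 9.** *Assertion (ii) holds for admissible $b$.*

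*Proof.* The assertion is a bound in total variation, so it suffices to treat $f\in C_c^\infty$ with $|f|\le1$. Fix $t$, put $u_s=P_{s,t}f$, and set
$$H=\sup_{t-1\le s<t}(t-s)^{\gamma/2}|u_s|_{C^\gamma}.$$
This is finite because $b$ and $f$ are smooth.

Let $r=|x-x'|>0$. If $r^2>(t-s)/2$, then $(t-s)^{\gamma/2}r^{-\gamma}|u_s(x)-u_s(x')|\le4$.

Otherwise let $(Y,Y')$ be a maximal coupling of $P_{s,s+r^2}(x,\cdot)$ and $P_{s,s+r^2}(x',\cdot)$. The rescaled Proposition 8 gives $\mathbf P(Y\ne Y')\le1-c_1$. Lemma 5 gives $\mathbf E|Y-Y'|\le(1+2C_1)r$. By Hölder's inequality,
$$\mathbf E|Y-Y'|^\gamma\le(1+2C_1)^\gamma(1-c_1)^{1-\gamma}r^\gamma.$$
Since $u_s(x)-u_s(x')=\mathbf E[u_{s+r^2}(Y)-u_{s+r^2}(Y')]$, we get
$$(t-s)^{\gamma/2}r^{-\gamma}|u_s(x)-u_s(x')|\le\kappa H,\qquad\kappa=\big(\sqrt2(1+2C_1)\big)^\gamma(1-c_1)^{1-\gamma}.$$
Choose $\gamma$ so small that $\kappa<1$. Then $H\le\max(4,\kappa H)$, so $H\le4$. ∎

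## 6. Proof of the theorem

### 6.1. Construction, (i) and (ii)

Let $(b_n)$ be a smooth approximation of $b$. Write $P^n$ and $\mathcal L_n$ for the corresponding objects, and let $f\in C_c^\infty(\mathbb R^d)$.

*Compactness.* By Lemma 5, $\|P^n_{s,t}f-f\|_{L^\infty}\le C_f\sqrt{t-s}$. For $|x-x'|\le1$, use this bound if $t-s\le|x-x'|$, and use Proposition 9 otherwise. This gives
$$|P^n_{s,t}f(x)-P^n_{s,t}f(x')|\le C_f|x-x'|^{\gamma/2}.$$
For $s'\le s\le t\le t'$, we have
$$P^n_{s,t'}f-P^n_{s,t}f=P^n_{s,t}(P^n_{t,t'}f-f),\qquad P^n_{s',t}f-P^n_{s,t}f=(P^n_{s',s}-1)P^n_{s,t}f.$$
With Lemma 5, these identities give uniform equicontinuity in $(s,t,x)$. Lemma 5 also shows that $P^n_{s,t}f(x)\to0$ as $|x|\to\infty$, uniformly in $n$ and in bounded $s,t$.

By the Arzelà–Ascoli theorem and density, every subsequence has a further subsequence converging strongly on $C_\infty$, locally uniformly in $(s,t)$. The limit $P_{s,t}$ is a strongly continuous evolution family of positive contractions.

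*Identification of the limit.* We have $(b_n-b)\cdot F\to0$ in $\mathbb H^{-1/2}$ for $F\in C_c^\infty$. By the uniform multiplier bound, this extends to all $F\in\mathbb H^{1/2}$. The resolvent identity and (2.3) then give $(1-\mathcal L_n)^{-1}\to(1-\mathcal L)^{-1}$ strongly from $\mathbb H^{-1/2}$ to $\mathbb H^{3/2}$.

Thus (2.4) holds almost everywhere for the continuous function
$$Uh(s,x)=\int_s^\infty P_{s,t}[h(t,\cdot)](x)\,dt.$$
Taking $h=\theta(t)f(x)$ shows that $P$ is determined by $b$. So the whole sequence converges, and the limit $P^b$ does not depend on the approximation.

*The process.* The laws $\mathbf P^{b_n}_{s,x}$ are tight and their finite-dimensional distributions converge. Hence they converge to a probability law $\mathbf P^b_{s,x}$ on continuous paths, with transition operators $P^b$. The Feller property implies the strong Markov property.

Proposition 9 passes to the limit for $f\in C_\infty$, and hence holds for bounded Borel $f$. This proves (ii). The bounds (3.3) also pass to the limit. By weak compactness, the measure $P^b_{s,t}(x,dy)\,dt$ has a density $\rho$ satisfying (3.2).

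Finally, let $b_n\to b$ locally in $\mathcal M(\delta,1)$, with $b_n$ not necessarily smooth. Replacing each $b_n$ by a sufficiently fine mollification proves convergence of the transition operators. Tightness gives convergence of the laws. This proves (i).

### 6.2. Additive functionals

**Lemma 10.** *For $b\in\mathcal M(\delta,1)$, scalar $h\in C_b^\infty$ and $0<t-s\le1$,*
$$\mathbf E^b_{s,x}\Big|\int_s^th(X)\Big|\le C[h]\sqrt{t-s}. \tag{6.1}$$
*If $h_n\in C_b^\infty$, $\sup_n[h_n]<\infty$ and $h_n\to0$ locally, then for all $s<t$ and $x$,*
$$\sup_{b\in\mathcal M(\delta,1)}\mathbf E^b_{s,x}\Big|\int_s^th_n(X)\Big|\to0. \tag{6.2}$$

*Proof.* The functionals are bounded and continuous on path space, so we may assume that $b$ is admissible. Take $(s,x)=(0,0)$.

Let $\theta\in C_c^\infty((0,\infty))$, and let $g\in C_c^\infty(\mathbb R^{1+d})$ be supported where $\theta=1$. The Markov property, (1.2), (2.3), (2.4) and (3.2) give
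$$\mathbf E\Big(\int_0^\infty g(X)\Big)^2=2\int g\,(\theta Ug)(\theta\rho)\le C_\theta[g]\,\|g\|_{-1/2}.$$

Let $I\subset(0,\infty)$ be a compact interval, and choose $\theta=1$ near $I$. Apply the last bound to $\psi_k^2h$ multiplied by mollifications of $1_I$. By the multiplier facts of §2, the variable $Z_k=\int_I(\psi_k^2h)(X)$ satisfies
$$\mathbf EZ_k^2\le C_I[h]\,\|\theta\psi_kh\|_{-1/2}.$$
By (3.3), $\mathbf P(Z_k\ne0)\le C_Ie^{-2c_I|k|}$ for some $c_I>0$. The Cauchy–Schwarz inequality now gives
$$\mathbf E\Big|\int_Ih(X)\Big|\le C_I\sum_ke^{-c_I|k|}\big([h]\,\|\theta\psi_kh\|_{-1/2}\big)^{1/2}.$$
Since $\|\theta\psi_kh\|_{-1/2}\le C_I[h]$, the right side is at most $C_I[h]$. For $h=h_n$ it tends to zero by dominated convergence. It does not involve $b$.

Rescale the bound for $I=[\frac14,1]$ and sum, as in Lemma 5. This proves (6.1). To obtain (6.2), use (6.1) on $[0,\varepsilon]$ and the preceding convergence on $I=[\varepsilon,t]$. ∎

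### 6.3. Proof of (iii)

Apply (6.2) to the components of $b_n-b_m$. It shows that $A_t$ exists in $L^1(\mathbf P^b_{s,x})$, and likewise that it does not depend on the approximation.

Let $s\le t_0<t$, and let $G$ be a bounded continuous function of the path up to time $t_0$. For $\xi\in\mathbb R^d$,
$$\mathbf E^{b_n}_{s,x}\Big[G\exp\Big(i\xi\cdot\Big(X_t-X_{t_0}-\int_{t_0}^tb_n(X)\Big)\Big)\Big]=e^{-|\xi|^2(t-t_0)}\,\mathbf E^{b_n}_{s,x}G.$$
Replace $b_n$ inside the integral by $b_m$. By (6.2), the error tends to zero as $n,m\to\infty$. Let $n\to\infty$ using weak convergence, and then let $m\to\infty$.

It follows that the increments of $(X_t-x-A_t)/\sqrt2$ are independent of the past and have the Brownian distribution. A continuous modification is the required Brownian motion.

Now let $b\in L^1_{\rm loc}$ with $[\,|b|\,]<\infty$, and take $b_n=b*\varphi_n$. Then
$$|b_n-b|\le g_n:=|b|*\varphi_n+|b|,\qquad[g_n]\le2[\,|b|\,].$$
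The occupation measure has the density $\rho$. So by mollification and Fatou's lemma, (6.1) extends to nonnegative $h\in L^1_{\rm loc}$. Hence $\mathbf E\int_s^{s+\varepsilon}|b_n-b|(X)\le C[\,|b|\,]\sqrt\varepsilon$.

Fatou's lemma also extends $\int g_nv^2\le[g_n]\|v\|^2_{1/2}$ to all $v\in\mathbb H^{1/2}$. For compact $E\subset(s,\infty)\times\mathbb R^d$ and $\theta=1$ on $E$, we get
$$\int_E|b_n-b|\rho\le\Big(\int_E|b_n-b|\Big)^{1/2}\Big(\int g_n(\theta\rho)^2\Big)^{1/2}\to0.$$
Paths are bounded on $[s,t]$, so $\int_s^t|b_n-b|(X)\to0$ in probability. This completes the proof of (iii).

### 6.4. Proof of (iv)

The law $\mathbf P^b_{s,x}$ satisfies (M), by the same double limit applied to Itô's formula and to $(b_n-b_m)\cdot\nabla\phi$. It satisfies (K) by the Markov property and (3.2).

Conversely, let $\mathbf Q$ be a regular martingale solution. Fix $t_0\ge s$ and a bounded $\mathcal F_{t_0}$-measurable $G$. By (K), the measure
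$$h\mapsto\mathbf E_{\mathbf Q}\Big[G\int_{t_0}^\infty h(X)\Big]$$
has a density $\varrho$, and $\theta\varrho\in\mathbb H^{1/2}$ for every $\theta\in C_c^\infty((t_0,\infty))$.

For $\phi\in C_c^\infty((t_0,\infty)\times\mathbb R^d)$, we have $\mathcal L_n\phi\to\mathcal L\phi$ in $\mathbb H^{-1/2}$. So (M) gives $\langle\mathcal L\phi,\varrho\rangle=0$. By density, this holds for every $\phi\in\mathbb H^{3/2}$ whose time support is compact in $(t_0,\infty)$.

Let $h\in C_c^\infty((t_0,T)\times\mathbb R^d)$. The function $Uh$ of §6.1 is bounded and continuous, and vanishes for $t\ge T$. Choose $\theta_\varepsilon\in C_c^\infty((t_0,\infty))$ that vanishes before $t_0+\varepsilon$, increases to $1$ on $[t_0+\varepsilon,t_0+2\varepsilon]$, and equals $1$ from then until $T$.

By (2.4), $\theta_\varepsilon Uh\in\mathbb H^{3/2}$. For small $\varepsilon$ we have $\mathcal L(\theta_\varepsilon Uh)=\theta_\varepsilon'Uh-h$. Therefore
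$$\mathbf E_{\mathbf Q}\Big[G\int_{t_0}^\infty h(X)\Big]=\int\theta_\varepsilon'(t)\,\mathbf E_{\mathbf Q}[G\,Uh(t,X_t)]\,dt\ \xrightarrow[\varepsilon\to0]{}\ \mathbf E_{\mathbf Q}[G\,Uh(t_0,X_{t_0})].$$
Take $h=\theta(t)f(x)$ and use continuity in $t$. This gives
$$\mathbf E_{\mathbf Q}[f(X_t)\mid\mathcal F_{t_0}]=P^b_{t_0,t}f(X_{t_0}).$$
Hence $\mathbf Q=\mathbf P^b_{s,x}$.

### 6.5. Proof of (v)

Mollifications of a time-independent drift are time-independent, so $P_t$ is a semigroup. By (i), it suffices to prove the estimate for admissible $b=b(x)$.

Test (1.2) with $F(x)\theta(t/T)$ and $g(x)\theta(t/T)$, divide by $T$, and let $T\to\infty$. This shows that $b$ satisfies (1.3) with $\lambda=1$.

Consider $\mathcal Av=(1-\Delta)v+\operatorname{div}(bv)$ on the Hilbert space $H^{-1/2}(\mathbb R^d)$. Its form has domain $H^{1/2}$. By (1.3), this form differs from the $H^{1/2}$ inner product by a form of norm at most $\delta$. It is therefore bounded and coercive. The standard smoothing estimate for the associated holomorphic semigroup is
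$$\|e^{-t\mathcal A}\|_{H^{-1/2}\to H^{1/2}}\le C_\delta t^{-1/2}.$$

Let $\rho$ be the density started from $(0,x)$. By (3.2), there is $t\in[\frac14,\frac12]$ with $\|\rho(t)\|_{L^2}\le C$. Since $\rho(1)=e^{1-t}e^{-(1-t)\mathcal A}\rho(t)$, the Sobolev inequality gives
$$\|\rho(1)\|_{L^{2d/(d-1)}}\le C\|\rho(1)\|_{H^{1/2}}\le C.$$
Interpolating with $\|\rho(1)\|_{L^1}=1$ and rescaling, we obtain $\sup|P_tf|\le Ct^{-d/(2p)}\|f\|_{L^p}$ for $p\ge2d/(d+1)$. The Hölder bound follows from $P_t=P_{t/2}P_{t/2}$ and (ii).

For $d\ge3$ and $p>d/2$, integrate these bounds against $e^{-\mu t}$, using contractivity for $t\ge1$. The resolvent maps $L^p$ into $C^{\gamma'}$ whenever $0<\gamma'<\min(\gamma,2-d/p)$. The theorem is proved. ∎

## 7. Proofs of the consequences

We use Herbst's inequality [H]:
$$h_d\int|x|^{-1}f^2\,dx\le\|(-\Delta)^{1/4}f\|_{L^2}^2,\qquad d\ge2. \tag{7.1}$$
Stirling's formula gives $h_d/d\to\frac12$. We also use $[b]_\lambda\le\lambda^{-1/2}\|b\|_{L^\infty}$, which follows from $\omega_\lambda\ge\sqrt\lambda$.

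**Proof of Corollary 1.** By the Cauchy–Schwarz inequality, (1.1) implies (1.3). If (1.3) holds at almost every time, then integration in time gives $[b]_\lambda\le\delta$, because $\omega_\lambda^2\ge\lambda+|\xi|^2$. This proves the first item.

For the parabolic Morrey norm $\|\cdot\|_{E_q}$ with $q>1$, the case $p=2$ of [K3, Proposition 1] states that
$$\big\||b|^{1/2}(\partial_t-\Delta)^{-1/4}\big\|_{L^2\to L^2}\le c\|b\|_{E_q}^{1/2}.$$
Hence $[b]_\lambda\le C\|b\|_{E_q}$, which proves the second item.

Finally, the Kato–Ponce inequality [GO] and the Sobolev inequality give
$$\|Fg\|_{H^{1/2,\,2d/(2d-1)}}\le C\big(\|F\|_{H^{1/2}}\|g\|_{L^{2d/(d-1)}}+\|F\|_{L^{2d/(d-1)}}\|g\|_{H^{1/2}}\big)\le C\|F\|_{H^{1/2}}\|g\|_{H^{1/2}}.$$
So $[b]_\lambda\le C\|b\|_{H^{-1/2,2d}}$ for $\lambda\ge1$. Since $C_c^\infty$ is dense in $H^{-1/2,2d}$, we get $[b]_\lambda\to0$ as $\lambda\to\infty$. ∎

**Proof of Corollary 2.** Let $b$ be the drift of the system on $\mathbb R^{dN}$. Put $T_j=(\lambda-\Delta_{x_j})^{1/4}$ and $T=(N\lambda-\Delta)^{1/4}$. The inequality
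$$\sum_j(\lambda+|\xi_j|^2)^{1/2}\le\sqrt N\,(N\lambda+|\xi|^2)^{1/2}$$
gives $\sum_j\|T_jg\|_{L^2}^2\le\sqrt N\|Tg\|_{L^2}^2$.

Apply (1.3) to $K(x_i-x_j)$ in the variable $x_j$, and integrate over the other variables. For $F=(F_1,\dots,F_N)$ we get
$$|\langle b,Fg\rangle|\le\frac\delta N\sum_{i,j}\|T_jF_i\|_{L^2}\|T_jg\|_{L^2}\le\frac\delta{\sqrt N}\sum_i\|TF_i\|_{L^2}\|Tg\|_{L^2}\le\delta\|TF\|_{L^2}\|Tg\|_{L^2}.$$
Thus $b\in\mathcal M(\delta,N\lambda)$. The planar statement follows from (7.1). ∎

**Proof of Proposition 3.** Let
$$V_n(x)=(|x|^2+n^{-2})^{-d/4}e^{-\sqrt{1+|x|^2}},\qquad V(x)=|x|^{-d/2}e^{-\sqrt{1+|x|^2}}.$$
Put $b_n=\nabla\log V_n\in C_b^\infty$ and $b=\nabla\log V$. All these fields are bounded in modulus by $\frac d{2|x|}+1$. By (7.1), their multiplier norms are at most
$$\frac d{2h_d}+\lambda^{-1/2}.$$
This is less than $\delta$ when $d$ and $\lambda$ are large. By scaling, the value of $\lambda$ is immaterial. For $d\ge3$ we have $b_n\to b$ in $L^2_{\rm loc}$, so $(b_n)$ is a smooth approximation of $b$.

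The finite measure $V_n\,dx$ is invariant for the diffusion with drift $b_n$, and $V_n\to V$ in $L^1$. If (i) held, then $V\,dx$ would be invariant for $P_t$. If (v) held as well, then for $t=1/\lambda$ and all $f\in C_c^\infty$,
$$\Big|\int fV\Big|=\Big|\int(P_tf)V\Big|\le C\|f\|_{L^2}.$$
This is impossible, because $V\notin L^2$. ∎
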